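\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\tM}{\tilde M}
\newcommand{\tH}{\tilde H}
\newcommand{\tV}{\tilde V}
\newcommand{\tB}{\tilde B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Inverse scattering at fixed energy on asymptotically hyperbolic Liouville surfaces: partial data and single waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daud\'e, Kamran and Nicoleau proved that an asymptotically hyperbolic Liouville surface is determined by its reflection operator at one non-zero energy. We study how much of this operator is needed. Suppose that waves are sent from an open subset $I$ of a circle at infinity and observed on an open subset $J$ of that circle. We prove that these data determine every such surface if and only if no diameter separates $I$ from $J$. If $I$ and $J$ overlap, however little, one explicit incoming wave determines every surface. For a generic surface, one point source observed on an arbitrary arc is enough. The uniqueness proofs use the Regge poles to decouple the radial and angular equations. The counterexamples come from a Darboux transformation of the angular equation.

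\medskip
\noindent\textit{Keywords}. Inverse scattering, Liouville surfaces, disjoint data, single measurement, Weyl--Titchmarsh function, Hill's equation.

\noindent\textit{Mathematics Subject Classification}. 81U40, 35P25, 35R30, 34A55.
\end{abstract}

\tableofcontents

\section{Introduction. Statement of the main results.}

A metric on a surface is of Liouville type if it can be written as
\begin{equation}\label{metric}
 g=(a(x)-b(y))\,(dx^2+dy^2).
\end{equation}
Such a metric usually has no continuous symmetry, yet its Helmholtz equation splits into two ODEs. Daud\'e, Kamran and Nicoleau \cite{DKN1} used this to solve the inverse scattering problem at fixed energy in the following class.

\begin{defi}\label{AHLS}
A \emph{radial function} is a smooth real function $a$ on a bounded interval $(0,A)$ such that, for some $\e_0>0$ and all $n\ge0$,
\[
 |(x\partial_x)^n(x^2a(x)-1)|+|(x\partial_x)^n(x^2a(A-x)-1)|\le C_n(1+|\log x|)^{-1-\e_0-n},\quad 0<x<A/2 .
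\]
An \emph{asymptotically hyperbolic Liouville surface} is a cylinder $\mathcal S=(0,A)\times\T$, $\T=\R/B\Z$, with a metric \eqref{metric} in which $a$ is a radial function, $b\in C^\infty(\T;\R)$ and $\max b<\min a$.
\end{defi}

Fix $\lambda\in\R\setminus\{0\}$ and put $q=-(\lambda^2+\frac14)a$ and $V=(\lambda^2+\frac14)b$. The equation $-\Delta_gf=(\lambda^2+\frac14)f$ becomes $(-\partial_x^2+q+H)f=0$, where
\[
 H=-\partial_y^2+V\quad\text{on }L^2(\T)
\]
is the angular operator. The radial equation is $-u''+qu=-zu$, where $z=\mu^2$ and $\mu$ is the angular momentum. It has solutions
\[
 S_{10}\sim x^{\frac12-i\lambda},\quad S_{20}\sim\frac{x^{\frac12+i\lambda}}{2i\lambda}\quad(x\to0),\qquad S_{11}\sim(A-x)^{\frac12-i\lambda}\quad(x\to A).
\]
Writing $[f,h]=fh'-f'h$, we define the generalized Weyl--Titchmarsh function $M$ by
\[
 \Delta(z)=[S_{11},S_{10}],\qquad\Theta(z)=[S_{11},S_{20}],\qquad M(z)=-\Theta(z)/\Delta(z).
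\]
A wave sent from the end $\{x=0\}$ with profile $\psi(y)$ behaves in that end like
\[
 \frac{1}{2i\lambda}\,x^{\frac12+i\lambda}\,\psi+x^{\frac12-i\lambda}\,M(H)\psi .
\]
Thus $M(H)$, denoted by $M(\lambda)$ in \cite{DKN1}, is the reflection operator up to a factor depending only on $\lambda$. It is bounded and commutes with $H$, so it also acts on distributions. Adding the same constant to $a$ and $b$ changes neither $g$ nor $M(H)$.

We mark the objects attached to a second surface with a tilde. The main theorem of \cite{DKN1} says that $B=\tB$ and $M(H)=\tM(\tH)$ imply $A=\tilde A$ and $g=\tilde g$. Its proof compares the eigenfunctions of the two operators, so it uses all incoming waves and the whole circle at infinity. We ask where the waves must be sent from, where they must be observed, and how many are needed.

\begin{defi}
Two subsets $I,J$ of $\T$ are \emph{separated by a diameter} if, for some $y_0$, we have $\overline I\subset(y_0,y_0+B/2)$ and $\overline J\subset(y_0+B/2,y_0+B)$ modulo $B$.
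\end{defi}

A subset of $(0,\min(B,\tB))$ can be regarded as a subset of both circles. This lets us compare data without assuming $B=\tB$.

\begin{thm}\label{Main}
Let $\lambda\ne0$ be fixed.

(a) Let $(\mathcal S,g)$ and $(\tilde{\mathcal S},\tilde g)$ be asymptotically hyperbolic Liouville surfaces. Let $I,J\subset(0,\min(B,\tB))$ be non-empty open sets which are not separated by a diameter of $\T$. If
\begin{equation}\label{data}
 M(H)\psi=\tM(\tH)\psi\ \text{ on }J\qquad\text{for all }\psi\in C_c^\infty(I),
\end{equation}
then $A=\tilde A$, $B=\tB$ and $g=\tilde g$.

(b) Let $I,J\subset\T$ be open sets separated by a diameter, and let $a=\tilde a$ be any positive radial function. There are $b$ and $\tilde b$, arbitrarily small in $C^\infty(\T)$, such that \eqref{data} holds and the two surfaces are not isometric.
\end{thm}

For two arcs, uniqueness therefore holds exactly when their closures meet or one of them has length at least $B/2$. The case $B=\tB$, $I=J=(0,B)$ is the theorem of \cite{DKN1}. When $I$ and $J$ overlap, one wave is enough.

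\begin{thm}\label{OneWave}
Let $J=(p_1,p_2)$ with $0<p_1<p_2<\min(B,\tB)$, and let $\nu>0$. On $J$ put
\[
 \chi(y)=\exp\big(-e^{1/(y-p_1)}-e^{1/(p_2-y)}\big),\qquad \psi(y)=\chi(y)\sum_{j\ge1}2^{-j\nu}(1+\cos 2^jy),
\]
and extend both functions by zero. If two asymptotically hyperbolic Liouville surfaces satisfy $M(H)\psi=\tM(\tH)\psi$ on $J$ at one energy $\lambda\neq0$, then $A=\tilde A$, $B=\tB$ and $g=\tilde g$.
\end{thm}

The profile $\psi$ is of class $C^k$ for $k<\nu$, and it depends neither on the surfaces nor on the energy. For generic surfaces we need neither a special profile nor a geometric condition.

\begin{thm}\label{Point}
Fix $\lambda\ne0$, $B>0$, a point $p\in\T$ and a radial function $a$. For $b$ in a residual subset of $\{b\in C^\infty(\T;\R):\max b<\min a\}$, the following holds. If $(\tilde{\mathcal S},\tilde g)$ is any asymptotically hyperbolic Liouville surface with $\tB=B$, and $M(H)\delta_p=\tM(\tH)\delta_p$ on some non-empty open set, then $A=\tilde A$ and $g=\tilde g$.
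\end{thm}

Let us compare these statements with earlier work. The theorem of \cite{DKN1} was extended to three-dimensional St\"ackel manifolds by Gobin \cite{Go}, again with full data. On a general asymptotically hyperbolic manifold, one energy determines the Taylor series of the metric at infinity \cite{JSB}, and the scattering matrix at all energies on an open part of the boundary determines the manifold \cite{HSB}. Guillarmou and Tzou \cite{GT} recover a potential on a given asymptotically hyperbolic surface at the conformally invariant energy, which is $\lambda^2=-\frac14$ in our notation.

Disjoint sources and receivers have mostly been studied on compact manifolds. At one frequency, a potential in a planar domain is determined when the source and receiver arcs alternate \cite{IUY}. On a rotationally invariant cylinder, a radial potential is determined when both sets lie in the same boundary circle \cite{DKN2}. The counterexamples of \cite{DKN2,DKN3} use either two different boundary components or a conformal gauge in dimension at least three. For the time-dependent problem see \cite{LO,Yl}. Our threshold $B/2$ recalls the theorem of Hochstadt and Lieberman \cite{HL}, and antipodal points also appear in a sufficient condition in \cite{FKU}. The idea of encoding infinitely many experiments in one source is known for wave equations, see for instance \cite{HLO}.

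We now describe the strategy. With partial data the eigenfunctions of $M(H)$ are not available. We first recover $V$, up to a constant, where the waves are observed. We can then apply all powers of $H$ to the data, as is done for fractional operators in \cite{FGKU,FKU}. This determines the singular parts of $M(z)(H-z)^{-1}\psi$ at the poles of $M$, the Regge poles. Next we use the Complex Angular Momentum (CAM) method, interpolating at the Regge poles where \cite{DKN1} interpolates at the angular eigenvalues. This gives the angular Green function on $J\times I$ up to an unknown function of $z$. Simon's local Borg--Marchenko theorem then shows that the first points after $I$ and after $J$ at which $V$ and $\tV$ begin to differ are antipodal. Once $V$ is known we obtain $M$, and the radial uniqueness theorem of \cite{DKN1} gives $a$.

Section \ref{ODE} contains the facts on the separated equations and the CAM argument. The three theorems are proved in Sections \ref{Partial}, \ref{Single} and \ref{Generic}. Section \ref{Open} states what remains open.

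\section{The separated ODEs}\label{ODE}

We write $h^*(z)=\overline{h(\bar z)}$ and $W=V-\tV$. Let $\mathcal E$ be the algebra of entire functions $h$ such that $\mu\mapsto h(\mu^2)$ is of exponential type. Let $\mathcal C\subset\mathcal E$ consist of those which are polynomially bounded on $[0,\infty)$. We use two classical facts \cite{Le}.
\begin{itemize}
\item[(C1)] An entire quotient of elements of $\mathcal E$ belongs to $\mathcal E$. An element of $\mathcal E$ which is bounded on $i\R$ is constant, by the Phragm\'en--Lindel\"of theorem.
\item[(C2)] Let $\zeta_k=ik\pi/A+O(1)$, and let $\mathcal L$ be a set of positive integers with $\sum_{k\in\mathcal L}1/k=\infty$. If $h\in\mathcal C$ vanishes at $\zeta_k^2$ for all $k\in\mathcal L$, then $h=0$. Indeed, the zeros $\zeta\neq0$ of a non-zero function of Cartwright class satisfy $\sum|\Im(1/\zeta)|<\infty$.
\end{itemize}

\subsection{The radial equation}

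We quote the following from \cite[Section 3]{DKN1}. The functions $\Delta$ and $\Theta$ belong to $\mathcal E$, and
\begin{equation}\label{unit}
 \Delta\Delta^*=4\lambda^2(1+\Theta\Theta^*).
\end{equation}
As $|\mu|\to\infty$ in the quadrant $\Re\mu\ge0$, $\pm\Im\mu\ge0$,
\begin{equation}\label{asym}
\begin{aligned}
 \Delta(\mu^2)&=c_1\mu^{2i\lambda}\big(e^{\mu A}+e^{\pm2\pi\lambda}e^{-\mu A}+o(e^{A\Re\mu})\big),\\
 \Theta(\mu^2)&=c_2\big(e^{\mu A}+e^{-\mu A}+o(e^{A\Re\mu})\big),
\end{aligned}
\end{equation}
where $c_1,c_2\ne0$ depend only on $\lambda$.

By \eqref{unit}, the poles of $M$ are exactly the zeros of $\Delta$, with multiplicity, and none is real. By \eqref{asym}, $M(\mu^2)$ is holomorphic and bounded in a half-plane $\Re\mu\ge R$, and
\begin{equation}\label{Masym}
 M(\mu^2)=-(c_2/c_1)\,\mu^{-2i\lambda}(1+o(1)),\qquad\Re\mu\to\infty .
\end{equation}
By Rouch\'e's theorem, up to finitely many exceptions, the zeros of $\Delta$ and of $\Theta$ are respectively the points $\alpha_k^2$ and $\beta_k^2$, where
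\begin{equation}\label{zeros}
 \alpha_k=\frac\pi A\big(\lambda+i(k+\tfrac12)\big)+o(1),\qquad\beta_k=\frac{i\pi}A(k+\tfrac12)+o(1),\qquad k\to+\infty .
\end{equation}

\begin{lemma}\label{radial}
If $M-\tM$ has no non-real pole, then $A=\tilde A$ and $a=\tilde a$.
\end{lemma}

\begin{proof}
The function $M-\tM$ is entire and tends to zero along $i\R$ by \eqref{Masym}. Hence $M=\tM$ by (C1). The Borg--Marchenko theorem \cite[Theorem 4.1]{DKN1}, which is based on \cite{FY}, states that $M=\tM$ implies $A=\tilde A$ and $q=\tilde q$.
\end{proof}

\subsection{The angular equation}

We regard $V$ as a periodic function on $\R$ and recall some facts on Hill's equation $-v''+Vv=zv$, see \cite{MW}. Let $D(z)$ be the trace of the monodromy matrix. The zeros of $D-2$ are the eigenvalues of $H$. Let $s(\cdot,p;z)$ be the solution with Cauchy data $(0,1)$ at $p$. The kernel of $(H-z)^{-1}$ is symmetric and is given for $p\le y\le p+B$ by
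\begin{equation}\label{green}
 G(y,p;z)=\frac{\gamma(y,p;z)}{D(z)-2},\qquad\gamma(y,p;z)=s(y,p;z)-s(y,p+B;z).
\end{equation}
The functions $D$ and $\partial_y^j\partial_p^k\gamma$ belong to $\mathcal C$, uniformly in $y,p$. Write $z=-\ka^2$. For $\Re\ka$ large, the usual asymptotics of $s$ and $D$ give
\begin{equation}\label{Gest}
 |\partial_y^j\partial_p^kG(y,p;z)|\le C|\ka|^{j+k-1}e^{-\operatorname{dist}_\T(y,p)\Re\ka},\qquad j,k\in\{0,1\},\ y\neq p .
\end{equation}
They also show that, if $B=\tB$ and $p<y<p+B$, then $\tilde\gamma/\gamma$ and $(\tilde D-2)/(D-2)$ tend to $1$ along $i\R$. Since $G(\cdot,p;z)$ does not vanish identically,
\begin{equation}\label{nonzero}
 (G,\partial_yG)(y,p;z)\ne(0,0)\qquad\text{for }y\ne p,\ z\notin\R .
\end{equation}

For large real $\ka$ there are positive Floquet solutions $\vp_\pm$ with $\vp_\pm(y+B)=\theta^{\mp1}\vp_\pm(y)$. Their logarithmic derivatives satisfy $m_\pm=\vp_\pm'/\vp_\pm=\pm\ka+O(1/\ka)$ uniformly in $y$, so $\theta\asymp e^{-\ka B}$. Summing the translates of the Green function of the line gives
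\begin{equation}\label{floquet}
 G(y,p;-\ka^2)=\frac{\vp_-(y)\vp_+(p)+\theta\,\vp_+(y)\vp_-(p)}{(1-\theta)\,[\vp_-,\vp_+]}>0,\qquad p\le y\le p+B .
\end{equation}
The function $m_-(y)$ is the Weyl function of $V$ on $[y,\infty)$. Put
\[
 \sigma(y)=\inf\{t\ge y:W(t)\ne0\}\in[y,\infty].
\]
Simon's theorem \cite[Theorem 1.2]{Si2} says that $V=\tV$ on $[y,y+l]$ if and only if $m_-(y)-\tilde m_-(y)=O(e^{-2\ka l(1-\e)})$ for every $\e>0$. Equivalently,
\begin{equation}\label{LBM}
 \limsup_{\ka\to+\infty}\ \ka^{-1}\log|m_-(y)-\tilde m_-(y)|=-2(\sigma(y)-y).
\end{equation}

\subsection{The CAM method at the Regge poles}

Choose $R\ge1$ such that $M(\mu^2)$ and $\tM(\mu^2)$ are bounded for $\Re\mu\ge R$ and the spectra of $H,\tH$ lie in $(-R^2,\infty)$. Let
\[
 \Omega=\{\mu^2:\Re\mu>R\}\cup\{z:\Re z>-R^2,\ |\Im z|<\eta\},
\]
with $\eta>0$ so small that $M$ and $\tM$ have no pole in $\overline\Omega$. Let $\Gamma=\partial\Omega$, positively oriented. Outside a compact set, $\Gamma$ is a parabola around the negative axis, on which $\Re\ka\sim|z|^{1/2}$.

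Let $\psi$ be $\delta_p$, $\delta_p'$ or a bounded function. For $y\notin\operatorname{supp}\psi$, $n\ge0$ and $j\in\{0,1\}$ we have
\begin{equation}\label{contour}
 \partial_y^jH^nM(H)\psi(y)=-\frac1{2\pi i}\int_\Gamma z^nM(z)\,\partial_y^j(H-z)^{-1}\psi(y)\,dz .
\end{equation}
To see this, multiply $M(z)$ by $\exp(-\e(z+2R^2)^{1/4})$, which is bounded by $1$ and rapidly decreasing in $\overline\Omega$. The formula then follows from Cauchy's formula and the spectral theorem. As $\e\to0$, the left side converges as a distribution and the right side converges by \eqref{Gest}.

In particular, $f=M(H)\delta_p$ is smooth away from $p$, and locally uniformly there
\begin{equation}\label{analyticvector}
 |H^nf|+|(H^nf)'|\le C^{n+1}(2n)!\,.
\end{equation}

Put $\omega(t)=t/\log(e+t)$. Exponential decay would suffice in the next lemma for Theorems \ref{Main} and \ref{Point}, but Theorem \ref{OneWave} needs this weaker rate.

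\begin{lemma}\label{moments}
Let $\Phi$ be meromorphic in $\C$, with $|\Phi(z)|\le Ce^{-c\,\omega(|z|^{1/2})}$ on $\Gamma$ for some $c>0$. If $\int_\Gamma z^n\Phi(z)\,dz=0$ for all $n\ge0$, then all the poles of $\Phi$ lie in $\Omega$.
\end{lemma}

\begin{proof}
Let $K(\zeta)=\int_\Gamma\Phi(z)(z-\zeta)^{-1}dz$. Take $\zeta=\mu^2$ with $\Re\mu\ge R+1$, so that $|z-\zeta|\ge1$ on $\Gamma$. Since the moments vanish,
\[
 K(\zeta)=\int_\Gamma\Big(\frac z\zeta\Big)^n\frac{\Phi(z)}{z-\zeta}\,dz\qquad\text{for all }n\ge0 .
\]
Choose $n=\lfloor\e\,\omega(|\mu|)\rfloor$ and write $t=|z|^{1/2}$. Where $t\le|\mu|/e$ we have $|z/\zeta|^n\le e^{-2n}$. Elsewhere $|z/\zeta|^n\le e^{c\,\omega(t)/2}$ if $\e$ is a small constant, because $\omega(|\mu|)\log(t/|\mu|)\le C\omega(t)$. Therefore $|K(\mu^2)|\le Ce^{-c'\omega(|\mu|)}$ with $c'>0$.

As $\int_1^\infty\omega(t)t^{-2}dt=\infty$, a holomorphic function in a half-plane with this bound is zero. So $K=0$ in $\Omega$. By the jump relation on $\Gamma$, the function $-2\pi i\Phi$ coincides with the holomorphic function $K$ in $\C\setminus\overline\Omega$.
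\end{proof}

\begin{prop}\label{poles}
Let $U$ be an open arc with $p\notin\overline U$.

(i) Let $k\in\{0,1\}$. If $V=\tV$ and $M(H)\delta_p^{(k)}=\tM(\tH)\delta_p^{(k)}$ on $U$, then for $y\in U$ and $j\in\{0,1\}$ the function $M\,\partial_y^j\partial_p^kG-\tM\,\partial_y^j\partial_p^k\tilde G$ of $z$ has only real poles.

(ii) The functions $f=M(H)\delta_p$ and $\bar f$ are linearly independent on $U$.
\end{prop}

\begin{proof}
(i) Apply $\partial_y^jH^n=\partial_y^j\tH^n$ on $U$, and use \eqref{contour}, \eqref{Gest} and Lemma \ref{moments}. The poles in $\Omega$ are eigenvalues of $H$ or $\tH$.

(ii) We have $\bar f=M^*(H)\delta_p$. If $cf+c'\bar f=0$ on $U$, the same argument and \eqref{nonzero} show that $cM+c'M^*$ has no non-real pole. By \eqref{zeros}, $M$ has infinitely many poles, and all but finitely many lie in $\{\lambda\Im z>0\}$. Their conjugates are the poles of $M^*$. Hence $c=c'=0$.
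\end{proof}

\begin{lemma}\label{proportional}
Let $X(z)$ and $\tilde X(z)$ be vectors with components in $(D-2)^{-1}\mathcal C$ and $(\tilde D-2)^{-1}\mathcal C$ respectively. If $\Phi=MX-\tM\tilde X$ has only real poles, then $X_i\tilde X_j=X_j\tilde X_i$ for all $i,j$.
\end{lemma}

\begin{proof}
The function $M(X_i\tilde X_j-X_j\tilde X_i)=\Phi_i\tilde X_j-\Phi_j\tilde X_i$ has only real poles. So the element $(D-2)(\tilde D-2)(X_i\tilde X_j-X_j\tilde X_i)$ of $\mathcal C$ vanishes at the points $\alpha_k^2$. It is zero by (C2).
\end{proof}

\section{The inverse problem with partial data}\label{Partial}

\subsection{Reduction to the angular Green function}

Assume \eqref{data}. By continuity it also holds for $\psi=\delta_p^{(k)}$, $p\in I$. Let $f=M(H)\delta_p$. Since $H\delta_p=-\delta_p''+V(p)\delta_p$, we have
\[
 -f''+(V-V(p))f=-M(H)\delta_p''.
\]
Subtracting the same identity for the second surface gives $(W-W(p))f=0$ on $J$. By Proposition \ref{poles}(ii), $f$ does not vanish identically on any interval. Thus $W(y)=W(p)$ for all $y\in J$, $p\in I$. After adding a constant to $\tilde a$ and $\tilde b$, we may assume that $W=0$ on $I\cup J$.

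For distinct $y\in J$ and $p\in I$, let $\mathcal G=(\partial_y^j\partial_p^kG(y,p;z))_{j,k\in\{0,1\}}$. By Proposition \ref{poles}(i),
\begin{equation}\label{realpoles}
 M\mathcal G-\tM\tilde{\mathcal G}\quad\text{has only real poles.}
\end{equation}
By Lemma \ref{proportional} and \eqref{floquet}, $\mathcal G$ and $\tilde{\mathcal G}$ are non-zero multiples of each other when $\ka$ is real and large.

\subsection{Proof of Theorem \ref{Main}(a)}

Suppose first that $p<y$. By \eqref{floquet},
\[
 (\partial_y-m_-(y))(\partial_p-m_-(p))\,G(y,p;-\ka^2)=0 .
\]
This is a linear relation between the entries of $\mathcal G$, so $\tilde{\mathcal G}$ satisfies it too. With $\xi=\tilde m_--m_-$, this means that
\[
 \xi(y)\,(\tilde m_+-m_-)(p)\,\tilde\vp_-(y)\tilde\vp_+(p)+\tilde\theta\,\xi(p)\,(\tilde m_+-m_-)(y)\,\tilde\vp_+(y)\tilde\vp_-(p)=0 .
\]
Since $\tilde m_+-m_-\sim2\ka$ and $\tilde\vp_\pm(y)/\tilde\vp_\pm(p)\asymp e^{\pm\ka(y-p)}$, we obtain
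\[
 e^{-2\ka y}|\xi(y)|\asymp e^{-\ka\tB}\,e^{-2\ka p}|\xi(p)| .
\]
Now apply \eqref{LBM}, and repeat the argument with the two surfaces exchanged. This gives
\begin{equation}\label{antipodal}
 \sigma(y)=\sigma(p)+\tB/2=\sigma(p)+B/2 .
\end{equation}
If $y<p$, the same holds with $y$ and $p$ exchanged, by the symmetry of $G$.

Suppose that $W\not\equiv0$ on $\R$. A difference of two periodic functions which vanishes on a half-line vanishes identically, so $\sigma$ is finite. Then \eqref{antipodal} gives $B=\tB$. As $\sigma$ is locally constant on $I\cup J$, it also gives a number $y_0$ such that, modulo $B$, $\sigma=y_0$ on $I$ and $\sigma=y_0+B/2$ on $J$. Thus $I$ and $J$ lie in two components of $\T\setminus\operatorname{supp}W$, of the form $(t_1,y_0)$ and $(t_2,y_0+B/2)$.

The support of a continuous function has no isolated point, so $t_1>y_0-B/2$ and $t_2>y_0$. For small $\e>0$, the points $y_0+\e$ and $y_0+B/2+\e$ then separate $\overline I$ from $\overline J$. This contradicts the hypothesis.

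Hence $V=\tV$ on $\R$, and we may take $\tilde\vp_\pm=\vp_\pm$. The proportionality of $\mathcal G$ and $\tilde{\mathcal G}$, together with \eqref{floquet}, gives $\theta=\tilde\theta$. So $B=\tB$ and $G=\tilde G$. By \eqref{realpoles} and \eqref{nonzero}, $M-\tM$ has no non-real pole, and Lemma \ref{radial} completes the proof. \qed

\subsection{Proof of Theorem \ref{Main}(b)}

Let $\ell=B/2$. After a rotation, there is $0<l<B/4$ such that $I\subset U=(l,\ell)$ and $J\subset U+\ell$. We construct two potentials whose Green functions agree on $(U+\ell)\times U$. The first has the form $w^2+w'$ with $w(y+\ell)=-w(y)$, a class studied by Dunne and Feinberg \cite{DF}. The second is a Darboux transform of the first.

\medskip\noindent\emph{The potentials.} Let $h\in C_c^\infty((0,l);\R)$ with $|h|<1$. For $y\in[0,\ell]$ put
\[
 w=\frac12\Big(\frac{h+h'}{1-h}+h\Big),\qquad u=w-h,
\]
and extend these functions to $\T$ by
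\[
 w(y+\ell)=-w(y),\qquad u(y+\ell)=u(y)-\frac{h'(y)}{1-h(y)} .
\]
Both are smooth and vanish on $U\cup(U+\ell)$. We claim that
\begin{equation}\label{riccati}
 V:=w^2+w'=u^2+u'+2u\qquad\text{on }\T .
\end{equation}
On $[0,\ell]$, the difference of the two sides is $h'+h-(1-h)(w+u)=0$. For the other half, let $P=\partial_y-w$, with adjoint $P^\dagger$, and let $\vp>0$ solve $\vp'=(1+u)\vp$ on $[0,\ell]$. Then $(P^\dagger P+1)\vp=0$. So $P\vp=(1-h)\vp$ is annihilated by $PP^\dagger+1=-\partial_y^2+V(y+\ell)+1$. Its logarithmic derivative is $1+u(y+\ell)$, and its Riccati equation is \eqref{riccati} on $[\ell,2\ell]$.

Put $\tV=V-2u'$ and $Q=\partial_y-1-u$. Then
\[
 H=P^\dagger P,\qquad H+1=Q^\dagger Q,\qquad\tH+1=QQ^\dagger .
\]

\medskip\noindent\emph{The Green functions.} Let $T$ be the translation by $\ell$. Then $TPT=-P^\dagger$, so $(TP)^2=-H$ and $TP$ commutes with $(H-z)^{-1}$. Take $\ka$ real and large, and put $k(y,p)=G(y+\ell,p;-\ka^2)$ for $y,p\in U$. The commutation relation and the symmetry of $G$ give
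\[
 (\partial_1k)(y,p)=-(\partial_1k)(p,y).
\]
Since $V=0$ on $U\cup(U+\ell)$, the function $k$ is a linear combination of the four functions $e^{\pm\ka y\pm\ka p}$. The last relation forces $k=c(\ka)\cosh\ka(y-p)$.

On the other hand,
\[
 Q(H-z)^{-1}Q^\dagger=1+(z+1)(\tH-z)^{-1}.
\]
On $(U+\ell)\times U$ this reads
\[
 (z+1)\tilde G=(\partial_y-1)(\partial_p-1)G=(1-\ka^2)G=(z+1)G .
\]
Thus $\tilde G=G$ there, for all $z$ by analytic continuation. Set $b=V/(\lambda^2+\frac14)$ and $\tilde b=\tV/(\lambda^2+\frac14)$. For small $h$ these define two surfaces with the radial function $a$. They have the same function $M$, so \eqref{contour} gives \eqref{data}.

\medskip\noindent\emph{The surfaces are not isometric.} An isometry would be a conformal or anticonformal automorphism of the flat cylinder $(0,A)\times\T$. It would therefore send $x$ to $x$ or $A-x$, and $y$ to $\pm y+c$. Then $\tV(\pm y+c)-V(y)$ would be constant. The constant would be zero, since each potential vanishes on more than half of the circle. In particular $\int V^4=\int\tV^4$.

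Choose $h$ with $h'=\e\phi$, where $\phi\in C_c^\infty((0,l);\R)$ has mean zero. On $[0,\ell]$ we find
\[
 V=\e(\phi+\phi'/2)+O(\e^2),\qquad\tV=\e(\phi-\phi'/2)+O(\e^2),
\]
and the terms of order $\e$ change sign under translation by $\ell$. Hence
\[
 \int_\T(V^4-\tV^4)=2\e^4\int\phi\,(\phi')^3+O(\e^5).
\]
Let $\phi_0\in C_c^\infty(0,l/2)$ rise monotonically from $0$ to $1$ and then fall along the mirror profile stretched by a factor $2$. By scaling, $\int\phi_0(\phi_0')^3>0$. For $\phi=\phi_0-\phi_0(\cdot-l/2)$ we get $\int\phi(\phi')^3=2\int\phi_0(\phi_0')^3>0$. So the surfaces are not isometric for small $\e>0$. \qed

\section{The inverse problem with one incoming wave}\label{Single}

In this section we prove Theorem \ref{OneWave}. The lacunary oscillations of $\psi$ determine $V$ on $J$. The rapid vanishing of $\chi$ then allows us to use Lemma \ref{moments} at the endpoints of $J$.

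\subsection{The angular potential on the arc}

By \eqref{Masym} and Cauchy's estimates, as $z\to+\infty$,
\begin{equation}\label{symbol}
 M^{(k)}(z)=O(z^{-k}),\qquad(M-\tM)^{(k)}(z)=o(z^{-k}),\qquad|M'(z)|\asymp z^{-1}.
\end{equation}
The last estimate uses $\lambda\ne0$. Let $\phi$ be smooth and supported in $\overline J$, and let $N$ be real with $|N|$ large. For every $K$,
\begin{equation}\label{packet}
 M(H)(e^{iNy}\phi)=e^{iNy}\sum_{k<K}\frac{M^{(k)}(N^2)}{k!}(H-2iN\partial_y)^k\phi+O_{L^2}(|N|^{-K}).
\end{equation}
Indeed, the remainder in Taylor's formula for $M$ at $N^2$ is at most $C|z-N^2|^KN^{-2K}$ on the spectrum of $H$. This follows from \eqref{symbol} if $|z-N^2|\le N^2/2$, and from \eqref{symbol} and the boundedness of $M$ otherwise. Moreover $\|(H-N^2)^K(e^{iNy}\phi)\|=O(|N|^K)$.

The sum in \eqref{packet} is bounded in $C^\infty$ uniformly in $N$. Distinct elements $N,N'$ of $\{0\}\cup\{\pm2^j:j\ge1\}$ satisfy $|N-N'|\ge\frac12\max(|N|,|N'|)$. Apply \eqref{packet}, or its analogue for the adjoint $M^*(H)$, to the larger frequency and integrate by parts. This gives
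\[
 \langle M(H)(e^{iN'y}\chi),e^{iNy}\phi\rangle=O(\max(|N|,|N'|)^{-\infty}).
\]
Now $\psi=\sum c_{N'}e^{iN'y}\chi$, where the coefficients are summable and $c_N=N^{-\nu}/2$ for $N=2^j$. Testing the hypothesis against $e^{iNy}\phi$ with $\phi\in C_c^\infty(J)$, we therefore get
\[
 \big\langle(M(H)-\tM(\tH))(e^{iNy}\chi),e^{iNy}\phi\big\rangle=O(N^{-\infty}),\qquad N=2^j .
\]
By \eqref{packet} with $K=3$ and \eqref{symbol}, the left side equals
\[
 (M-\tM)(N^2)\langle\chi,\phi\rangle-2iN(M'-\tM')(N^2)\langle\chi',\phi\rangle+M'(N^2)\langle W\chi,\phi\rangle+o(N^{-2}).
\]
It follows that $\langle W\chi,\phi\rangle=0$ whenever $\phi$ is orthogonal to $\chi$ and $\chi'$. So $W=c+c'\chi'/\chi$ on $J$ for two constants $c,c'$. Since $W$ is bounded and $\chi'/\chi$ is not, $c'=0$. After adding a constant to $\tilde a$ and $\tilde b$, we have $V=\tV$ on $J$.

\subsection{The CAM method at the endpoints}

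Let $v(\cdot,z)=(H-z)^{-1}\psi$ and $X(z)=(v(p_1),v'(p_1),v(p_2),v'(p_2))$. We claim that
\begin{equation}\label{endpoints}
 MX-\tM\tilde X\quad\text{has only real poles.}
\end{equation}
Take a real $\rho\in C_c^\infty(0,1)$ of integral $1$, and let $\rho_\e(y)=\e^{-1}\rho((y-p_1)/\e)$. Fix $n\ge0$ and $j\in\{0,1\}$. For small $\e$, the function $H^n\rho_\e^{(j)}=\tH^n\rho_\e^{(j)}$ is supported in $J$. So the number
\[
 \langle M(H)\psi,H^n\rho_\e^{(j)}\rangle
\]
is the same for both surfaces. The norm of the test function grows at most like a power of $1/\e$. Hence replacing $\psi$ by $\psi_\e=\psi\,1_{[p_1+2\e,p_2]}$ changes this number by $O(\e^\infty)$, and we can apply \eqref{contour} to $\psi_\e$.

For $y\in\operatorname{supp}\rho_\e$ and $p_1+t\in\operatorname{supp}\psi_\e$ we have $\operatorname{dist}_\T(y,p_1+t)\ge ct$. So \eqref{Gest} gives, for large $z\in\Gamma$ and uniformly in $\e$,
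\[
 |\partial_y^j(H-z)^{-1}\psi_\e(y)|\le C\int_0^{p_2-p_1}\exp\big(-ct\Re\ka-e^{1/t}\big)\,dt\le Ce^{-c'\omega(|\ka|)} .
\]
For the last inequality, split the integral at $t=1/\log|\ka|$. Letting $\e\to0$, we obtain by dominated convergence
\[
 \int_\Gamma z^n\big(M(z)\,\partial_y^jv(p_1,z)-\tM(z)\,\partial_y^j\tilde v(p_1,z)\big)\,dz=0,
\]
and the function in parentheses satisfies the bound of Lemma \ref{moments}. The same argument applies at $p_2$. This proves \eqref{endpoints}.

By Lemma \ref{proportional}, $X$ and $\tilde X$ are proportional. For large real $\ka$, both $v$ and $\tilde v$ are positive, so $\tilde X=rX$ with $r=r(\ka)>0$.

\subsection{The inverse problem for the angular equation}

We may assume $B\le\tB$. Let $L=B-(p_2-p_1)$. By \eqref{floquet}, $v=c_-\vp_-+c_+\vp_+$ on $[p_2,p_1+B]$, where $c_+/c_-=\theta\int_J\vp_-\psi\big/\int_J\vp_+\psi$. As $\psi>0$ on $J$, we have $\int_Je^{-\ka|t-p_i|}\psi(t)\,dt=e^{o(\ka)}$ for $i=1,2$. It follows that
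\[
 \frac{c_+\vp_+(p_2)}{c_-\vp_-(p_2)}=e^{-\ka L+o(\ka)},\qquad\frac{v'(p_2)}{v(p_2)}=m_-(p_2)+O(e^{-\ka L+o(\ka)}).
\]
The same holds for $\tilde v$, with $\tilde L\ge L$. Since $v'/v=\tilde v'/\tilde v$ at $p_2$, \eqref{LBM} gives $V=\tV$ on $[p_2,y_0]$, where $y_0=p_2+L/2$. By reflection, $V=\tV$ on $[p_1-L/2,p_1]=[y_0-B,p_1]$ as well.

On these two intervals $\tilde v=rv$, by uniqueness for the Cauchy problem. Using the periods of $v$ and $\tilde v$, we get
\[
 \tilde v'(y_0)=rv'(y_0)=rv'(y_0-B)=\tilde v'(y_0+\tB-B).
\]
But $\tilde v''=(\tV+\ka^2)\tilde v>0$ on $[p_2,p_1+\tB]$, which contains both $y_0$ and $y_0+\tB-B$. Hence $\tB=B$. The potentials agree on the full period $[y_0-B,y_0]$, so $H=\tH$.

\subsection{The inverse problem for the radial equation}

The vector $X$ might vanish at some Regge poles, so Lemma \ref{radial} does not apply yet. Put $F=M-\tM$. For $y\notin\overline J$ consider
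\[
 \Phi_y(z)=F(z)\,v(y,z)-\big((H-z)^{-1}F(H)\psi\big)(y).
\]
The residues of the two terms at the eigenvalues of $H$ cancel. There are no non-real poles by \eqref{endpoints}, because $v(y,z)$ is a combination of $v(p_2,z)$ and $v'(p_2,z)$ with entire coefficients. So $\Phi_y$ is entire. It tends to zero along $i\R$ by \eqref{Gest}, and thus vanishes by (C1).

Applying $H-z$ in the variable $y$ shows that $F(H)\psi=0$ outside $\overline J$. By hypothesis this $L^2$ function also vanishes on $J$, so it is zero. Now $\Phi_y=0$ reads $F(z)v(y,z)=0$, whence $F=0$. Lemma \ref{radial} completes the proof of Theorem \ref{OneWave}. \qed

\section{The inverse problem with one point source}\label{Generic}

\subsection{The angular potential on the arc}

Without the source $\delta_p''$ we need another way to show that $W$ is locally constant. We use the fact that the reflected wave is complex while the potentials are real.

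\begin{lemma}\label{rigid}
Let $U$ be an open arc with $p\notin\overline U$, and assume that $f=M(H)\delta_p=\tM(\tH)\delta_p$ on $U$. If $W$ is not constant on $U$, then $V$ is real analytic on a subarc of $U$.
\end{lemma}

\begin{proof}
By Proposition \ref{poles}(ii), we may shrink $U$ so that $W'$, $f$ and $[f,\bar f]$ vanish nowhere. Let $\mathcal F$ be the family consisting of $f_n=H^nf$, $\tilde f_n=\tH^nf$ for $n\geq0$, and their conjugates. Each $h\in\mathcal F$ satisfies
\begin{equation}\label{chain}
 h''=(V-\e_hW)h-h_+,
\end{equation}
where $\e_h\in\{0,1\}$ and $h_+\in\mathcal F$ is the next term of the same sequence.

Let $\mathcal A$ be the algebra of functions on $U$ which are quotients of polynomials in the $h,h'$, $h\in\mathcal F$, with nowhere vanishing denominator. Let
\[
 \mathcal B=\{\phi\in\mathcal A:\phi',\phi''\in\mathcal A\}.
\]
Both algebras are closed under conjugation and under inversion of nowhere vanishing elements. We first show that $V\in\mathcal A$.

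Since $W=(f_1-\tilde f_1)/f$, we have $W,W'\in\mathcal A$. For $h\in\mathcal F$, \eqref{chain} gives
\[
 [f,h]'=f_1h-fh_+-\e_hWfh,\qquad(h/f)'=[f,h]/f^2 .
\]
The potential $V$ does not appear in these formulas. They show that $[f,h]$ and $h/f$ belong to $\mathcal B$. Then so do $W$ and $[f,h]'/f^2$. As $f^2W'=[f,f_1]-[f,\tilde f_1]$, we deduce that
\[
 f^2W'\in\mathcal B,\qquad(f^2W')'/f^2=W''+2W'f'/f\in\mathcal B .
\]
Subtract from the last function its conjugate. Since $W$ is real, we find that
\[
 \frac{W'\,[f,\bar f]}{|f|^2}=(f^2W')\,[f,\bar f]\,(\bar f/f)^{-1}f^{-4}\in\mathcal B .
\]
The first three factors on the right are nowhere vanishing elements of $\mathcal B$. Hence $f^4\in\mathcal B$, so $f''\in\mathcal A$. Therefore $V=(f''+f_1)/f$ and $\tV=V-W$ belong to $\mathcal A$.

The equations \eqref{chain} now form a closed system. Put $Y_{2n}=(f_n,\bar f_n,\tilde f_n,\overline{\tilde f_n})$ and $Y_{2n+1}=Y_{2n}'$. Then
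\begin{equation}\label{system}
 Y_{2n}'=Y_{2n+1},\qquad Y_{2n+1}'=\mathcal V(Y)Y_{2n}-Y_{2n+2}.
\end{equation}
Here $\mathcal V=\operatorname{diag}(V,V,\tV,\tV)$ is a rational function of finitely many components of $Y$, regular at $Y(y_0)$ for any fixed $y_0\in U$.

Let $E_\rho$ be the Banach space of sequences with norm $\sum_k|Y_k|\rho^k/k!$. By \eqref{analyticvector}, $Y$ is a $C^1$ function with values in $E_{\rho_0}$ for some $\rho_0>0$. For $\rho_0/2\le\rho'<\rho\le\rho_0$, the shift $(Y_k)\mapsto(Y_{k+1})$ maps $E_\rho$ to $E_{\rho'}$ with norm at most $(\rho-\rho')^{-1}$. So, on a ball of fixed radius about $Y(y_0)$ in $E_\rho$, the right side of \eqref{system} is a holomorphic map into $E_{\rho'}$, with bound and Lipschitz constant $C(\rho-\rho')^{-1}$.

Under these hypotheses, the abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis} states that the Cauchy problem has a unique local $C^1$ solution, and that this solution is analytic. Hence $Y$ and $V$ are analytic near $y_0$.
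\end{proof}

\subsection{The scalar ambiguity}

Fix $a$, and therefore $M$. We call $r$ a \emph{multiplier} of $M$ if the following conditions hold:
\begin{itemize}
\item $r=P/Q$, where $P,Q\in\mathcal C$ are real on $\R$ and have only real zeros;
\item $r\to1$ along $i\R$;
\item $M-r\tM$ has only real poles, for the function $\tM$ of some radial function.
\end{itemize}
The constant $1$ is a multiplier.

\begin{lemma}\label{multiplier}
There is at most one multiplier $r_0\ne1$. If it exists, it has a real zero.
\end{lemma}

\begin{proof}
Let $r$ and $\tM$ be as above. Then $M$ and $\tM$ have the same poles with the same multiplicities. By Hadamard's theorem $\Delta/\tilde\Delta$ is constant, and \eqref{asym} gives $A=\tilde A$ and $\Delta=\tilde\Delta$. By \eqref{unit}, $\tilde\Theta\tilde\Theta^*=\Theta\Theta^*$. Hence $|\tM|=|M|$ on $\R$, and for each large $k$ the function $\tM$ vanishes at $\beta_k^2$ or at its conjugate $(-\bar\beta_k)^2$.

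Take three multipliers $r_i=P_i/Q_i$, with associated functions $M_i$. For each large $k$, two of the $M_i$ vanish at the same one of these two points. So there is a pair $i\ne j$ for which this happens on a set $\mathcal L$ with $\sum_{k\in\mathcal L}1/k=\infty$. Consider
\[
 P_iQ_jM_i-P_jQ_iM_j=Q_iQ_j(r_iM_i-r_jM_j).
\]
The left side has no real pole and the right side has no non-real pole. So this function belongs to $\mathcal C$ by (C1), and it is zero by (C2). Therefore $|r_i|=|r_j|$ on $\R$, so $r_i=\pm r_j$, and the limit along $i\R$ gives $r_i=r_j$. Thus there are at most two multipliers.

Finally, if a multiplier $r$ has no real zero, then $1/r$ is entire, and $r=1$ by (C1).
\end{proof}

Let $z_0$ be a real zero of $r_0$ if $r_0$ exists, and let $z_0=0$ otherwise. This number depends only on $a$ and $\lambda$.

\subsection{Generic angular potentials}

\begin{lemma}\label{residual}
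The following properties hold for all $V$ in a residual subset of $C^\infty(\T;\R)$.
\begin{itemize}
\item[(G1)] $V$ is not analytic on any arc.
\item[(G2)] No eigenfunction of $H$ vanishes at $p$.
\item[(G3)] $z_0$ is not an eigenvalue of $H$.
\item[(G4)] If $\tV\in C^\infty(\T;\R)$ satisfies $\tilde D=D$ and $\tV=V$ on an arc, then $\tV=V$.
\end{itemize}
\end{lemma}

\begin{proof}
(G1) Fix a rational $y_0$ and an integer $m\geq1$. The set of $V$ with $|V^{(n)}(y_0)|\le m^{n+1}n!$ for all $n$ is closed. It has empty interior, by Borel's theorem on Taylor series. These countably many sets cover the complement of (G1).

(G2) For each $n$, the set of $V$ whose $n$th eigenvalue is simple is open, and it is dense by \cite{Si1}. Within this set, the condition that the eigenfunction does not vanish at $p$ is open. It is also dense, since translating $V$ translates the isolated zeros of the eigenfunction.

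(G3) This condition is open, and it can be achieved by adding a small constant to $V$.

(G4) Let $Z_m$ be the set of $V$ for which some smooth $\tV$ satisfies $\tilde D=D$, $\tV=V$ on a closed arc of length $1/m$, and $\|V-\tV\|_\infty\ge1/m$. Analytic potentials are dense, so it suffices to show that none lies in the closure of $Z_m$.

Suppose that $V_n\in Z_m$ converges to an analytic $V$, and let $\tV_n$ be the corresponding potentials. The discriminant determines the KdV integrals $\int V^2$ and $\int((V')^2+2V^3)$, which occur in the large $\ka$ expansion of $\log\theta=\int_\T m_-$. Since $|\int\tV_n^3|\le C\|\tV_n\|_{H^1}\|\tV_n\|_{L^2}^2$, the sequence $\tV_n$ is bounded in $H^1$. A subsequence converges uniformly to some $\tV$. The limit satisfies $\tilde D=D$, agrees with $V$ on an arc, and differs from $V$.

By Trubowitz's theorem \cite{Tr} (see also \cite{DM}), a real periodic $L^2$ potential is analytic if and only if its gap lengths decay exponentially. The gaps are determined by $D$, so $\tV$ is analytic. Then $\tV=V$, a contradiction.
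\end{proof}

\subsection{Proof of Theorem \ref{Point}}

Let $V$ satisfy (G1)--(G4), and let $U$ be an arc on which the data agree, with $p\notin\overline U$. By Lemma \ref{rigid} and (G1), $W$ is constant on $U$. We normalize $\tilde a$ and $\tilde b$ so that $W=0$ there.

Fix $y\in U$ with $p<y<p+B$, and put $X=(\gamma,\partial_y\gamma)(y,p;z)$. By Proposition \ref{poles}(i),
\begin{equation}\label{last}
 \frac{MX}{D-2}-\frac{\tM\tilde X}{\tilde D-2}\quad\text{has only real poles.}
\end{equation}
By Lemma \ref{proportional}, $X$ and $\tilde X$ are proportional.

The vector $X(z)$ never vanishes. Otherwise $s(\cdot,p;z)=s(\cdot,p+B;z)$ would be a periodic eigenfunction vanishing at $p$, contrary to (G2). Hence $\tilde X=hX$ with $h$ entire. As $h=\tilde\gamma/\gamma$ tends to $1$ along $i\R$, (C1) gives $\tilde X=X$.

Now \eqref{last} shows that $r=(D-2)/(\tilde D-2)$ is a multiplier of $M$. By (G3), $z_0$ is not a zero of $r$. So $r=1$ by Lemma \ref{multiplier}, that is, $D=\tilde D$. By (G4), $V=\tV$. Finally, $M-\tM$ has no non-real pole by \eqref{last}, and Lemma \ref{radial} gives $A=\tilde A$ and $a=\tilde a$. \qed

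\section{An open problem}\label{Open}

Theorem \ref{Main} settles which pairs $(I,J)$ determine every surface. The smallest number of waves needed is settled by Theorem \ref{OneWave} only when $I\cap J\ne\emptyset$. We do not know whether one wave can determine every surface when $I$ and $J$ are disjoint and not separated by a diameter. Nor do we know whether Theorem \ref{Point} holds for every $b$ when the observation arc contains $p$. For arbitrary arcs the genericity assumption cannot be removed, by the example of Theorem \ref{Main}(b).

\end{document}
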